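\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage{paralist}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\myparagraph}[1]{\smallskip\noindent\textit{#1}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cNP}{\textup{\textsf{NP}}}
\newcommand{\car}{\textup{\textsf{CAR}}}
\newcommand{\hcar}{\textup{\textsf{HCAR}}}
\newcommand{\RepExt}{\textnormal{\textsc{RepExt}}}
\newcommand{\IS}{\textnormal{\textsc{Independent Set}}}
\newcommand{\PP}{\textnormal{\textsc{Pinned Packing}}}
\newcommand{\TP}{\textnormal{\textsc{3-Partition}}}

\title{An Elementary Hardness Proof for\\ Extending Circular-Arc Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

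\maketitle

\begin{abstract}
Fiala, Rutter, Stumpf and Zeman showed that it is \cNP-hard to decide whether
predrawn arcs can be completed to a circular-arc representation of a given
graph, even if their endpoints are distinct, and that the problem is also
\cNP-hard for Helly representations. Their proof rests on the strong
\cNP-hardness of \TP, whose standard proof is a chain of intricate numerical
reductions. We replace this chain by a half-page counting argument that starts
from \IS. The reason this is possible is that a star with one predrawn leaf can
still slide along the circle.
\end{abstract}

\section{Introduction}

A \emph{circular-arc representation} $\calR$ of a graph $G$ assigns a closed
arc $R(v)$ of a circle to each vertex $v$, so that two vertices are adjacent
exactly when their arcs meet. It is \emph{Helly} if every family of pairwise
intersecting arcs in it has a common point. We write \car{} and \hcar{} for
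these two classes of representations.

An instance of the \emph{partial representation extension problem}
$\RepExt(\mathcal X)$ is a graph $G$ together with a representation $\calR'$ of
an induced subgraph, whose arcs are called \emph{predrawn}. One has to decide
whether the missing arcs can be added so that the result represents $G$ and
belongs to the class $\mathcal X$. The analogous problems are polynomially
solvable for interval graphs~\cite{KKOSV}, proper and unit interval
graphs~\cite{KKORSSV}, and circle graphs~\cite{CFK}. Circular-arc graphs can be
recognized in linear time~\cite{McConnell}, and Klav\'ik et al.~\cite{KKORSSV}
asked whether their extension problem is tractable too. Fiala et
al.~\cite{FRSZ} answered this question with the following theorem.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Both $\RepExt(\hcar)$ and $\RepExt(\car)$ are \cNP-hard. The second problem
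stays \cNP-hard when all endpoints of the predrawn arcs are distinct.
\end{restatable}

Their argument has a short geometric part and a long arithmetic part. In the
geometric part, predrawn universal vertices make the circle behave like a
finite cycle of points, on which a star with $s$ leaves needs $s$ points. Fixed
arcs divide the cycle into bins, and the stars have to be packed into these.
The arithmetic part is quoted. It is the theorem of Garey and
Johnson~\cite{GJ75} that \TP{} is \cNP-hard even for numbers given in unary.
The standard proof~\cite[Section~4.2]{GJ79} first encodes
\textsc{3-Dimensional Matching} in the digits of a \textsc{4-Partition}
instance. It then turns quadruples into triples by means of pairing elements,
filler elements and congruences.

\myparagraph{Our results.}
We prove all of Theorem~\ref{thm:main} without this arithmetic. The only result
we quote is the \cNP-hardness of \IS~\cite{Karp}. We divide the circle by stars
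that have a single predrawn leaf. Such a star separates two bins, but it can
slide, so the bins share their spare room. A group of bins with common spare
room plays the role of a vertex, and two bins of equal size play the role of an
edge. The $j$th edge of an $n$-vertex graph is then encoded just by the two
lengths $jn$ and $jn+1$, and correctness follows by comparing lengths.

The simplification lies in Lemma~\ref{lem:packing}, whose proof takes the place
of the whole route through \textsc{3-Dimensional Matching},
\textsc{4-Partition} and \TP. We do not claim to simplify the geometric part.
We prove it in full in Lemma~\ref{lem:arcs}, in a form that allows sliding
stars and treats the three assertions together.

The universal arcs and the stars are due to Fiala et al.~\cite{FRSZ}. So is the
shortening of arcs that makes the endpoints distinct, a case for which they
acknowledge a hint of Walczak. Earlier, Klav\'ik et al.~\cite{KKOS} had reduced
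\TP{} to the extension of interval representations on a finite path. Our
packing argument also has precedents. The closest we know is a scheduling
reduction from satisfiability by Elffers and de Weerdt~\cite{EW}, in which
separators enclose sections with a little idle time. It needs several gadgets
with individual release times and deadlines. Items of nearly equal size that
stand for the occurrences of one element appear in~\cite{GJ79}, and dummy jobs
that claim a whole machine, like our selectors, appear in~\cite{LST}.

\section{Preliminaries}

\myparagraph{Graphs and arcs.}
The problem \IS{} asks, given a simple graph $H$ and an integer $k$, whether
$H$ has $k$ pairwise non-adjacent vertices. It is the \cNP-hard problem
\textsc{Clique} of Karp~\cite{Karp}, applied to the complement of $H$. A vertex
is \emph{universal} if it is adjacent to all other vertices.

Our circle is $\mathbb R/N\Z$ for an integer $N\ge3$, and $\Z_N$ is the set of
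its integer points. We write $[a,b]$ and $(a,b)$ for the closed and the open
arc that run from $a$ to $b$ in the increasing direction, and $A^c$ for the
complement of an arc $A$.

\myparagraph{Blocks and pins.}
An instance of \PP{} consists of $N\ge 3$ and a list of \emph{blocks}. Each
block $B$ has a positive integer \emph{length} $|B|$, and some blocks have a
\emph{pin} in $\Z_N$. The pins are distinct, and all numbers are written in
unary. A \emph{packing} places each block $B$ on $|B|$ cyclically consecutive
points of $\Z_N$, so that the blocks are disjoint and every pinned block covers
its pin. The question is whether a packing exists.

\section{Complexity}

\begin{figure}[t]
\centering
\newcommand{\blk}[5]{\draw[fill=#4] (#1,#2) rectangle ++(#3,1);
  \node at ({#1+#3/2},{#2+0.5}) {\scriptsize #5};}
\newcommand{\pindot}[2]{\fill ({#1+0.5},{#2+0.5}) circle (1.7pt);}
\newcommand{\commonpart}{
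  \node at (-1,3.7) {$x$}; \node at (-1,2.1) {$y$}; \node at (-1,0.5) {$z$};
  \blk{0}{3.2}{1}{black!35}{}
  \blk{0}{1.6}{1}{black!35}{}
  \blk{0}{0}{1}{black!35}{}
  \blk{1}{3.2}{3}{yellow!25}{3} \blk{4}{3.2}{3}{blue!20}{}
  \blk{1}{0}{6}{yellow!25}{6} \blk{7}{0}{3}{blue!20}{}
  \pindot{0}{3.2} \pindot{6}{3.2}
  \pindot{0}{1.6} \pindot{6}{1.6} \pindot{15}{1.6}
  \pindot{0}{0} \pindot{9}{0}}
\begin{tikzpicture}[x=0.34cm,y=0.45cm]
\begin{scope}
  \blk{1}{1.6}{3}{yellow!25}{3} \blk{4}{1.6}{3}{blue!20}{}
  \blk{7}{1.6}{6}{yellow!25}{6} \blk{13}{1.6}{3}{blue!20}{}
  \blk{7}{3.2}{2}{white}{} \blk{16}{1.6}{2}{white}{} \blk{10}{0}{2}{white}{}
  \commonpart
  \node at (9,-1.1) {(a)};
\end{scope}
\begin{scope}[shift={(23,0)}]
  \blk{1}{1.6}{4}{orange!50}{4} \blk{5}{1.6}{3}{blue!20}{}
  \blk{8}{1.6}{7}{orange!50}{7} \blk{15}{1.6}{3}{blue!20}{}
  \blk{7}{3.2}{2}{green!35}{2} \blk{10}{0}{2}{green!35}{2}
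  \commonpart
  \node at (9,-1.1) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) The rows for the path with edges $e_1=xy$ and $e_2=yz$. Walls are
gray, sliders are blue, spare points are white, and dots mark the pins.
(b) The packing for the independent set $\{x,z\}$. The two long blocks push the
sliders of $y$ forward, and the selectors (green) go to $x$ and $z$.}
\label{fig:rows}
\end{figure}

\begin{proof}[Sketch of proof for Theorem~\ref{thm:main}]
Given an $n$-vertex graph $H$, we reserve a row of points for each vertex; see
Figure~\ref{fig:rows}. Every edge has a short and a long block, and their
lengths force them into the rows of its two ends. A row has $n-1$ spare points,
and each long block in it uses one of them. Hence an extra block of length
$n-1$ fits only into a row without long blocks, and $k$ such blocks can be
placed exactly if $H$ has an independent set of size $k$. To pass to arcs, we
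turn each block into a star and each pin into a predrawn leaf.
\end{proof}

The next section carries out these two steps.

\section{Detailed Hardness Proofs}

\subsection{Pinned Packing}

\begin{lemma}\label{lem:packing}
\PP{} is \cNP-hard.
\end{lemma}

\begin{proof}
Let $(H,k)$ be an instance of \IS, where $H$ has $n\ge2$ vertices and edges
$e_1,\dots,e_m$, and $1\le k\le n$. For each vertex $v$ we lay out a \emph{row}
of consecutive points as follows, where the numbers are lengths:
\[
\underbrace{\boxed{\ 1\ }}_{\text{wall}}\qquad
\underbrace{\boxed{\ \text{slot: } jn\ }\ \boxed{\ \text{slider: } n\vphantom{j}\ }}
  _{\text{once for each edge $e_j$ at $v$}}\qquad
\underbrace{\boxed{\ n-1\ }}_{\text{spare points}}
\]
The rows, joined in any cyclic order, form $\Z_N$, so $N=O(n^2+nm^2)$. The
blocks are
\begin{compactitem}
\item the \emph{walls} and \emph{sliders}, each pinned at the last point it
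  occupies in this layout;
\item for each edge $e_j$, two unpinned \emph{$j$-blocks}, a \emph{short} one
  of length $jn$ and a \emph{long} one of length $jn+1$;
\item $k$ unpinned \emph{selectors} of length $n-1$.
\end{compactitem}
This instance can be written in unary in polynomial time.

Suppose that $I$ is an independent set of size $k$. For each edge $e_j$, give
the long $j$-block to an end of $e_j$ outside $I$ and the short one to the
other end. Fill each row from its start, in the order of the layout and without
gaps, using its $j$-blocks in place of the slots. The row of $v$ gets at most
$\deg(v)\le n-1$ long blocks. So it does not overflow, and each slider moves
forward by at most $n-1$ points and still covers its pin. The rows of $I$ get
no long block, and their spare points take the selectors.

Conversely, consider a packing. Deleting the pins splits $\Z_N$ into
\emph{cells} of consecutive points, and each unpinned block lies within a cell.
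Call a cell with $jn+n-1$ points a \emph{$j$-cell}. The spare points of each row
form a $0$-cell. The remaining cells are two $j$-cells for each edge $e_j$, one
in the row of each end.

We show for $j=m,\dots,1$ that the two $j$-blocks lie in the two $j$-cells, one
in each. An $i$-cell with $i<j$ is too small for a $j$-block. An $i$-cell with
$i>j$ holds an $i$-block by induction, which leaves fewer than $n$ points. So
both $j$-blocks lie in $j$-cells, and no $j$-cell has room for both.

The walls cannot move, so every block lies within one row. Thus the row of $v$
contains its wall, its sliders, and a $j$-block for each edge $e_j$ at $v$. If
$\ell$ of these blocks are long, then $n-1-\ell$ points remain. Therefore the
selectors lie in $k$ different rows without long blocks. The corresponding $k$
vertices are independent, since every edge has its long block in the row of one
of its ends.
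\end{proof}

\subsection{\texorpdfstring{$\RepExt(\car)$ and $\RepExt(\hcar)$}{RepExt(CAR) and RepExt(HCAR)}}

Take an instance of \PP{} and let $\eps\in\{0,\frac14\}$. The graph $G$
consists of disjoint stars, one with a center and $|B|$ leaves for each block
$B$, and of universal vertices $u_i$ for $i\in\Z_N$. For $p\in\Z_N$ let
$L_p=[p-\frac13,p+\frac13]$. We predraw
\[
R'(u_i)=(i,\,i+1+\eps)^c \qquad (i\in\Z_N),
\]
and for each block with a pin $p$ we predraw one leaf of its star as $L_p$.

The arcs $L_p$ are pairwise disjoint. Each $L_p$ meets each $R'(u_i)$, namely
in $p+\eps$ if $p=i+1$, and in $p$ otherwise. Any two arcs $R'(u_i)$ meet,
since each covers more than half of the circle. Hence $\calR'$ is a partial
representation of $G$.

\begin{lemma}\label{lem:arcs}
A packing exists if and only if $\calR'$ extends to a circular-arc
representation of $G$. For $\eps=0$ the extension can be chosen to be Helly.
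\end{lemma}

\begin{proof}
Suppose that a packing is given. If a block occupies the points $p,\dots,q$,
represent the center of its star by $[p-\frac13,q+\frac13]$ and the leaves by
$L_p,\dots,L_q$. As a pinned block covers its pin, we can do this so that the
predrawn leaf keeps its arc. Arcs of different stars are disjoint, and each of
them contains some $L_r$ and so meets all arcs $R'(u_i)$. We have thus extended
$\calR'$ to a representation of $G$. Every clique of $G$ is contained in a set
consisting of one leaf, its center, and the vertices $u_i$. For $\eps=0$ all
their arcs contain the integer point of the leaf, so the representation is
Helly.

Conversely, consider any extension. Every leaf arc contains an integer point,
as otherwise it lies in some $(i,i+1)$ and misses $R'(u_i)$. For a block $B$,
let $U_B$ be the union of the arcs of its star. The sets $U_B$ are connected
and pairwise disjoint. The integer points of $U_B$ are therefore consecutive.
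They include the pin of $B$, if there is one, and there are at least $|B|$ of
them because the leaf arcs are disjoint. Place $B$ on $|B|$ consecutive points
among these, including its pin if it has one. This is a packing.
\end{proof}

\mainthm*

\begin{proof}
Since $N$ and the lengths are unary, $G$ and $\calR'$ can be constructed in
polynomial time. For $\eps=0$, Lemmas~\ref{lem:packing} and~\ref{lem:arcs} show
that $\RepExt(\hcar)$ and $\RepExt(\car)$ are \cNP-hard. For $\eps=\frac14$,
the predrawn endpoints are the points $i$ and $i+\frac54$ for $i\in\Z_N$ and
the points $p\pm\frac13$ for the pins $p$. These are pairwise distinct, so the
same two lemmas give the last assertion.
\end{proof}

\section{Conclusions and Open Problems}

Fixed separators leave the bins unrelated, so that all the structure of a hard
instance has to be put into the numbers. Separators that slide let us copy the
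incidences of a graph directly onto the circle.

Like the reduction of Fiala et al., ours uses pairs of arcs that together cover
the circle, and arcs that contain other arcs. It therefore says nothing about
normal representations, where any two arcs have a connected or empty
intersection, or about proper ones, where no arc strictly contains another. We
do not know the complexity of the extension problem for these two classes.

\end{document}
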